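\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title[Compressible Euler equations]{The optimal remainder in the time asymptotic expansion for large solutions of the compressible Euler equations with damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wu stated that small smooth solutions of the compressible Euler equations with damping follow a first order expansion around a weak diffusion wave, with a remainder $O(t^{-3/2})$. We justify this expansion for waves of any strength and entropy solutions of any size, with vacuum allowed, and we determine the optimal exponent of the remainder. For localized data it is $\min\{\frac32+\theta,2\}$, where $\theta>-\frac12$ is the principal eigenvalue of an explicit operator. The rate $t^{-3/2}$ holds for all end states if and only if $(-P')^{-1/2}$ is convex, where $P$ is the pressure. It is strictly improved for localized data when $P=v^{-\gamma}$, $\gamma>1$, and the end states differ. If the convexity fails, so does the estimate of Huang and Wu, even for arbitrarily small smooth data.
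\end{abstract}

\maketitle

\section{Introduction}

We study the damped Euler equations in Lagrangian coordinates,
\begin{equation}\label{euler}
\begin{cases}
v_t-u_x=0,\\
u_t+P(v)_x=-u,
\end{cases}
\qquad (v,u)(x,T)=(v_0,u_0)(x),
\end{equation}
with far field states $(v_\pm,0)$, $v_\pm>0$. Here $v$ is the specific volume, $u$ is the velocity, and the pressure $P\in C^\infty(0,\infty)$ satisfies $P>0>P'$. We write $c=\sqrt{-P'}$ for the sound speed and $\delta=|v_+-v_-|$ for the wave strength. The data are given at a time $T\ge1$. The usual setting is $T=1$, in which case our $t$ is the usual $1+t$.

Dropping $u_t$ gives Darcy's law and the porous medium equation $\bar v_t+P(\bar v)_{xx}=0$. The diffusion wave is its self-similar solution $\bar v(\xi)$, $\xi=x/\sqrt t$:
\begin{equation}\label{wave}
(a\bar v')'+\tfrac12\xi\bar v'=0,\qquad \bar v(\pm\infty)=v_\pm,\qquad a=\bar c^{\,2},\quad \bar c=c(\bar v).
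\end{equation}
For all $v_\pm>0$ this problem has a unique solution, which is monotone \cite{DP}.

Hsiao and Liu \cite{HL} proved that small smooth solutions approach the diffusion wave. The rate for $\|v-\bar v\|_{L^\infty}$ was improved to $t^{-3/4}$ by Nishihara \cite{N} and to $t^{-1}$ by Nishihara, Wang and Yang \cite{NWY}. Mei \cite{M} used a profile that is not self-similar, and Zhao \cite{Z} treated strong waves. For weak solutions, convergence to the leading profile was studied by Zhu \cite{Zhu}, Huang and Pan \cite{HP1,HP2}, and Eiter and Schindler \cite{ES}. For time-dependent damping, Geng, Huang, Jin and Wu \cite{GHJW} introduced an expansion beyond the diffusion wave; see \cite{FS} for recent work on that model.

The result closest to ours is that of Huang and Wu \cite{HW}, on the first order expansion for \eqref{euler}. This expansion can be written in closed form. Put
\[
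\phi(\xi)=\exp\Big(-\int_0^\xi\frac{z\,dz}{2a(z)}\Big),\qquad
q=\frac{v_+-v_-}{\int\phi/a},\qquad G=(\beta+q\log\phi)\phi ,
\]
where $\beta\in\R$ is a parameter, and
\begin{equation}\label{exp}
\begin{gathered}
\bar X=t^{\frac12}(\xi\bar v+2q\phi),\qquad X_*=\bar X+t^{-\frac12}G,\\
v_*=X_{*x}=\bar v+t^{-1}G',\qquad u_*=X_{*t}=t^{-\frac12}q\phi-\tfrac12t^{-\frac32}(\xi G)'.
\end{gathered}
\end{equation}
Let $X$ be the particle position, so that $X_x=v$ and $X_t=u$, and set
\[
V=X-X_*,\qquad (V_0,V_1)=(V,V_t)(\cdot,T).
\]
Theorem 1.1 of \cite{HW} concerns $T=1$, $\beta=0$ and data $V_i=\partial_x\tilde V_i$ with $\tilde V_i\in L^1\cap L^2$. It states that if
\[
\epsilon_*=(\|V_0\|_{H^5}^2+\|V_1\|_{H^4}^2+\delta)^{\frac12}+\|\tilde V_0\|_{L^1}+\|\tilde V_1\|_{L^1}
\]
is small, then there is a global smooth solution, and
\begin{equation}\label{HW}
\sum_{k+l\le5,\ l\le1}t^{l+\frac k2+\frac34}\|\partial_t^l\partial_x^kV(t)\|_{L^2}\le C\epsilon_* .
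\end{equation}
In particular $\|v-v_*\|_{L^\infty}=O(t^{-3/2})$ and $\|u-u_*\|_{L^\infty}=O(t^{-2})$.

Our purpose is to remove the smallness and smoothness assumptions and to find the true size of the remainder. We use the following class of solutions.

\begin{definition}
Let $X$ be nondecreasing in $x$ and uniformly Lipschitz in $t\ge T$. Put $u=X_t$, and let $X_x=v\,dx+v^s$ be the Lebesgue decomposition. We call $X$ an \emph{admissible solution} if $v\ge\underline v$ for some constant $\underline v>0$ and, with $W'=-P$,
\begin{gather}
u_t+u+P(v)_x=0,\label{mom}\\
\big(\tfrac12u^2+W(v)\big)_t+(uP(v))_x+u^2\le0,\label{en}\\
(Xu)_t+Xu+(XP(v))_x=u^2+vP(v)\label{vir}
\end{gather}
in the sense of distributions on $\R\times[T,\infty)$, the initial data being included.
\end{definition}

If $X$ is Lipschitz, \eqref{vir} follows from \eqref{mom}. Thus every bounded entropy solution of \eqref{euler} with $\inf v>0$ is admissible. So are the bounded entropy solutions of polytropic gas dynamics in Eulerian coordinates considered in \cite{HP1,HP2}, when the far field densities are positive; see Lemma \ref{L:euler}. For these, $v^s(\R)$ is the total length of the vacuum.

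For a measure $\mu=f\,dx+\mu^s$ write $[\mu]=\min\{|f|,f^2\}\,dx+|\mu^s|$. We consider two classes of data:
\begin{align}
&\int\big(V_0^2+V_1^2+[V_{0x}]\big)<\infty,\qquad V_0+V_1=\partial_xU_0,\quad U_0\in L^1;\tag{H0}\label{H0}\\
&\text{\eqref{H0} holds and}\quad\int x^2\big(V_0^2+V_1^2+[V_{0x}]\big)+\int|xU_0|<\infty.\tag{H1}\label{H1}
\end{align}
The data of \cite{HW} satisfy \eqref{H0}. If $v_+\ne v_-$, then all data that equal $(v_\pm,0)$ outside a bounded interval satisfy \eqref{H1} after normalization. Indeed, a translation in $x$ and the additive constant in $X$ give $V_0(\pm\infty)=0$, and exactly one $\beta$ then gives $\int(V_0+V_1)=0$.

The size of the remainder is governed by the number
\begin{equation}\label{theta}
\theta=\inf_{0\ne f\in C_c^\infty}\frac{\int(af'^2+Kf^2)\phi\,d\xi}{\int f^2\phi\,d\xi},\qquad
K=\bar c^{\,3}\Big(\frac1c\Big)''(\bar v)\,\bar v'^2 ,
\end{equation}
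which depends only on $P$ and $v_\pm$. We put
\begin{equation}\label{lambda}
\lambda=\min\{\theta,0\}\ \text{ under \eqref{H0}},\qquad
\lambda=\min\{\theta,\tfrac12\}\ \text{ under \eqref{H1}},
\end{equation}
except that under \eqref{H1} with $\theta=\frac12$ we take any $\lambda\in(0,\frac12)$.

\begin{theorem}\label{T1}
Let $v_\pm>0$, $\beta\in\R$ and $T\ge1$ be arbitrary. Let $X$ be an admissible solution satisfying \eqref{H0} or \eqref{H1}.

{\rm(i)} For a.e.\ $t\ge T$,
\[
\|V(t)\|_{L^2}+t^{\frac12}\Big(\int[V_x(t)]\Big)^{\frac12}+t\|V_t(t)\|_{L^2}\le Ct^{-\frac34-\lambda}.
\]

{\rm(ii)} For every $N$ and a.e.\ $t\ge T$ there is a set $\Sigma_t\subset\R$ such that $|\Sigma_t|+v^s(\R)\le C_Nt^{-N}$ and
\[
|v-v_*|\le C_Nt^{-\frac32-\lambda},\qquad|u-u_*|\le C_Nt^{-2-\lambda}\qquad\text{outside }\Sigma_t .
\]
If $(v,u)$ is Lipschitz in $x$, with a constant growing at most polynomially in $t$, these bounds hold on all of $\R$.

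{\rm(iii)} Let $m\ge3$. Suppose that $(V,V_t)\in C([T,\infty);H^m\times H^{m-1})$ and that its norm tends to zero along a sequence $t\to\infty$, as happens if it is bounded in $H^{m+1}\times H^m$. Then
\begin{equation}\label{smooth}
\sum_{k+l\le m,\ l\le1}t^{l+\frac k2+\frac34+\lambda}\|\partial_t^l\partial_x^kV(t)\|_{L^2}\le C .
\end{equation}
If $T=1$ and $\epsilon_1=\|V_0\|_{H^m}+\|V_1\|_{H^{m-1}}+\|U_0\|_{L^1}+\delta+|\beta|$ is small, there is a unique admissible solution, and it is of this kind. It satisfies \eqref{smooth} with $\lambda=\min\{\theta,0\}$ and right side $C(P,v_-,m)\epsilon_1$.
\end{theorem}

Let $h>0$ be the minimizer in \eqref{theta}, with $\int h^2\phi=1$, and put $\Upsilon=\bar c\,\phi h$. The next theorem shows that the exponent $\min\{\theta,\frac12\}$ is optimal for every pressure law and all $v_+\neq v_-$.

\begin{theorem}\label{T2}
{\rm(i)} Suppose that $\lambda=\theta<\frac12$ in Theorem \ref{T1}. Then there is $\kappa\in\R$ such that
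\begin{equation}\label{profile}
\|V(t)-\kappa t^{-1-\theta}\Upsilon'(\xi)\|_{L^2}=o(t^{-\frac34-\theta}).
\end{equation}
If $\kappa\ne0$, then $t^{3/4+\theta}\|V\|_{L^2}$ and $t^{3/2+\theta}\|v-v_*\|_{L^\infty}$ are bounded away from zero for a.e.\ large $t$. For any $P,v_\pm$ with $\theta<\frac12$ and all large $T$, there is a global classical solution with $V_0,U_0\in C_c^\infty$, $V_1=0$ and $\kappa\ne0$.

{\rm(ii)} If $\delta+|\beta|>0$, no admissible solution with \eqref{H0} satisfies $\|V(t)\|_{L^2}=o(t^{-5/4})$.
\end{theorem}

The sign of $\theta$ can be read from the pressure law at any wave strength.

\begin{theorem}\label{T3}
We always have $\theta>-\frac12$. If $1/c$ is convex between $v_-$ and $v_+$, then $\theta\ge0$. If it is concave there, then $\theta\le0$. Both inequalities are strict unless $1/c$ is affine on that interval. For fixed $v_-$ and $\delta\to0$,
\begin{equation}\label{weak}
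\theta=\frac{c(v_-)\,(1/c)''(v_-)}{4\sqrt3\,\pi}\,\delta^2+O(\delta^3).
\end{equation}
\end{theorem}

Since $\theta>-\frac12$, the remainder in Theorem \ref{T1}(ii) is always smaller than the correction $t^{-1}G'$. So the expansion \eqref{exp} is valid for every pressure law. The rate in \eqref{HW} is not.

\begin{corollary}\label{C1}
The following are equivalent.
\begin{enumerate}
\item[(a)] $(-P')^{-1/2}$ is convex on $(0,\infty)$; that is, the Schwarzian derivative $P'''/P'-\frac32(P''/P')^2$ is nonpositive.
\item[(b)] For all $v_\pm$, the conclusions of Theorem \ref{T1} hold under \eqref{H0} with $\lambda=0$.
\item[(c)] For each $v_-$, the estimate \eqref{HW} holds whenever $\epsilon_*$ is small enough.
\end{enumerate}
If $(1/c)''(v_-)<0$, there are data with $\tilde V_0\in C_c^\infty$, $\tilde V_1=0$ and $\epsilon_*$ arbitrarily small for which $t^{3/4}\|V\|_{L^2}\to\infty$ and $t^{3/2}\|v-v_*\|_{L^\infty}\to\infty$.
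\end{corollary}

\begin{remark}
For $P=v^{-\gamma}$ and any $v_+\ne v_-$, the number $\theta$ has the sign of $\gamma-1$. For localized data the remainder therefore decays strictly faster than $t^{-3/2}$ when $\gamma>1$. On the other hand, \eqref{HW} fails for $0<\gamma<1$. It also fails for $P=v^{-1}+v^{-3}$ with $v_->\sqrt6$, since then $(1/c)''=(18-3v^2)(v^2+3)^{-5/2}$.

The conflict with \cite{HW} can be traced to the proof of Lemma 4.9 of its arXiv version. There the $L^2$ norm of the operator with kernel $R_G$ is bounded by the $L^1_y$ norm of the kernel, although the operator is not a convolution.
\end{remark}

\begin{remark}
Two points are left open. We do not know whether $\Sigma_t$ can be omitted for all discontinuous solutions. At the single value $\theta=\frac12$ our bound under \eqref{H1} loses an arbitrarily small power of $t$.
\end{remark}

The proof has three steps. First, we combine the relative entropy \cite{D} with \eqref{vir}. This yields energy estimates that need no smallness, and it controls the nonlinear terms as finite measures. Second, we use the exact Green function of the linearized porous medium equation, in place of the approximate one of \cite{NWY,HW}. The equation for its gradient has the positive solution $t^\theta h/\bar c$, so the maximum principle gives a sharp bound at any wave strength. Spectral analysis in scaling variables was applied to damped waves by Gallay and Raugel \cite{GR}, and commuting a gradient with a diffusion is the idea of Bakry and \'Emery \cite{BE}. The point here is that the profile equation reduces the resulting curvature term to $K$. Third, we obtain the finer estimates by comparison with classical solutions, to which Nishihara's time-weighted energy method \cite{N} applies.

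Section \ref{S2} treats the expansion and the exponent $\theta$. Section \ref{S3} contains the energy estimates. In Section \ref{S4} we estimate the Green function and prove Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $d=\delta+|\beta|$. The letters $C,c_0$ denote positive constants, and $f\asymp g$ means $c_0g\le f\le Cg$. Functions of $\xi$ are also regarded as functions of $(x,t)$. Unless stated otherwise, the constants in the lemmas are uniform for $v_\pm$ in a compact subset of $(0,\infty)$ and bounded $\beta$. They may depend on $P$ and $\underline v$, and we assume $\underline v\le\frac14\min v_\pm$. We shall use that $[\mu_1+\mu_2]\le4([\mu_1]+[\mu_2])$, and that every $\mu$ with $\int[\mu]<\infty$ splits as
\begin{equation}\label{split}
\mu=f\,dx+\mu',\qquad\|f\|^2+\int|\mu'|=\int[\mu].
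\end{equation}

\section{The time asymptotic expansion}\label{S2}

Integrating \eqref{wave} gives $a\bar v'=q\phi$. Since $a\asymp1$, the function $\phi$ and its derivatives have Gaussian decay, and $|q|\le C\delta$. Hence
\begin{equation}\label{gauss}
|\bar v^{(k+1)}|\le C_k\delta e^{-c_0\xi^2},\qquad|G^{(k)}|\le C_kd\,e^{-c_0\xi^2},\qquad k\ge0 .
\end{equation}

\begin{lemma}\label{L:res}
Let $R_0=\frac12\xi G+\frac14\xi(\xi G)'$. Then
\[
X_{*tt}+X_{*t}+Q_x=0,\qquad Q=P(\bar v)-t^{-1}aG'-t^{-2}R_0 .
\]
As soon as $v_*\ge\frac12\min v_\pm$, the error $F_*=X_{*tt}+X_{*t}+P(v_*)_x$ satisfies
\begin{equation}\label{res}
|\partial_x^k\partial_t^lF_*|\le Cd\,t^{-\frac52-\frac k2-l}e^{-c_0\xi^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\bar X_t=t^{-1/2}q\phi=-P(\bar v)_x$ and $aG'=-\frac12\xi(G+q\phi)$. Therefore
\[
\bar X_{tt}+(t^{-\frac12}G)_t=-\tfrac12t^{-\frac32}(q\xi\phi+\xi G)'=(t^{-1}aG')_x,\qquad
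(t^{-\frac12}G)_{tt}=(t^{-2}R_0)_x .
\]
This proves the identity. Since $F_*=(P(v_*)-Q)_x$, Taylor's formula and \eqref{gauss} give \eqref{res}.
\end{proof}

The form in \eqref{theta} defines the self-adjoint operator
\[
\cL f=-\phi^{-1}(a\phi f')'+Kf=-(af')'+\tfrac12\xi f'+Kf\qquad\text{in }L^2(\phi\,d\xi).
\]

\begin{lemma}\label{L:h}
The operator $\cL$ has discrete spectrum. Its lowest eigenvalue $\theta$ is simple, $|\theta|\le C\delta^2$, and the normalized positive eigenfunction satisfies
\begin{equation}\label{hb}
h\asymp\langle\xi\rangle^{2\theta},\qquad|h'|\le C\delta^2\langle\xi\rangle^{2\theta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int\frac{\xi^2}{2a}f^2\phi=\int(f^2+2\xi ff')\phi$, and hence
\begin{equation}\label{conf}
\int\xi^2f^2\phi\le C\int(f^2+f'^2)\phi .
\end{equation}
Thus the form domain embeds compactly in $L^2(\phi\,d\xi)$. The spectrum is discrete, and the ground state is simple and positive. Also $|\theta|\le\|K\|_{L^\infty}\le C\delta^2$, so that $\int h'^2\phi\le C$. By \eqref{conf} and Harnack's inequality, $h\asymp1$ on $[-\xi_0,\xi_0]$ for each fixed large $\xi_0$.

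As $\xi\to\infty$ we have $(\cL-\theta)\xi^p=(\frac p2-\theta)\xi^p+O(\xi^{p-2})$. So $z_\pm=\xi^{2\theta}\pm\xi^{2\theta-1}$ satisfy
\[
(\cL-\theta)z_+\le0\le(\cL-\theta)z_-\qquad\text{on }[\xi_0,\infty)
\]
if $\xi_0$ is large. By \eqref{conf}, after increasing $\xi_0$, the form of $\cL-\theta$ is coercive on functions supported in this half-line. Choose $c_0,C$ with $c_0z_+\le h\le Cz_-$ at $\xi_0$. Testing with the positive parts of $h-Cz_-$ and $c_0z_+-h$ shows that these inequalities persist for $\xi\ge\xi_0$.

Finally, $a\phi h'$ has a limit at infinity, which is zero because $\int h'^2\phi<\infty$. For $\xi\ge0$ we obtain
\[
|a\phi h'|=\Big|\int_\xi^\infty(\theta-K)h\phi\Big|\le C\delta^2\langle\xi\rangle^{2\theta-1}\phi .
\]
The negative half-line is treated in the same way.
\end{proof}

The following identity is the source of the convexity condition.

\begin{lemma}\label{L:id}
If $B(x,t)=H(\xi,t)/\bar c(\xi)$, then
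\begin{equation}\label{key}
B_t+(aB)_{xx}=\frac{tH_t-\cL H}{t\,\bar c}.
\end{equation}
In particular $B_*=t^\theta h/\bar c$ solves $B_t+(aB)_{xx}=0$, and $B_*\asymp(t+x^2)^\theta$.
\end{lemma}

\begin{proof}
Differentiation gives
\[
t\bar c\,\big(B_t+(aB)_{xx}\big)=tH_t+(aH_\xi)_\xi-\tfrac12\xi H_\xi+\Big(\bar c\bar c''+\frac{\xi\bar c'}{2\bar c}\Big)H .
\]
Evaluate $c$ and its derivatives at $\bar v$. Equation \eqref{wave} reads $c^2\bar v''+\frac12\xi\bar v'=-2cc_v\bar v'^2$. The last coefficient therefore equals
\[
cc_{vv}\bar v'^2+\frac{c_v}c\big(c^2\bar v''+\tfrac12\xi\bar v'\big)=(cc_{vv}-2c_v^2)\bar v'^2=-K .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Lemma \ref{L:id}, $b=h/\bar c$ satisfies $(ab)''-\frac12\xi b'+\theta b=0$. Since $\Upsilon=a\phi b$, we have $\Upsilon'/\phi=(ab)'-\frac12\xi b$, and so
\begin{equation}\label{ups}
-\Big(\frac{\Upsilon'}\phi\Big)'=\Big(\theta+\frac12\Big)\frac{\Upsilon}{a\phi}.
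\end{equation}
Multiplying by $\Upsilon$ gives $\theta+\frac12=\int\Upsilon'^2/\phi>0$.

Integrating $\cL h=\theta h$ against $\phi$ gives $\theta\int h\phi=\int Kh\phi$. This proves the assertions on the sign, because $\bar v'$ does not vanish when $\delta>0$.

For small $\delta$, \eqref{hb} gives $h=h(0)+O(\delta^2\langle\xi\rangle)$, and hence $\theta=\int K\phi/\int\phi+O(\delta^4)$. Let $a_-=c(v_-)^2$. Up to relative errors $O(\delta)$ we have $a=a_-$, $\bar v'^2=\delta^2\phi^2/(4\pi a_-)$ and $\int\phi^3/\int\phi=1/\sqrt3$. This proves \eqref{weak}.
\end{proof}

\begin{remark}
The bound $\theta>-\frac12$ cannot be improved. Take a smooth function $a$ with $\varepsilon^2\le a\le1$, equal to $\varepsilon^2$ for $|\xi|\le\varepsilon$ and to $1$ for $|\xi|\ge2\varepsilon$. It comes from a pressure law, through $\bar v=1+\int_{-\infty}^\xi\phi/a$ and $P'(\bar v)=-a$. Since \eqref{ups} has a positive solution, $(\theta+\frac12)\int y^2/(a\phi)\le\int y'^2/\phi$ for all $y\in C_c^\infty$. As $\phi\asymp1$ on $[-1,1]$ uniformly in $\varepsilon$, a fixed bump function gives $\theta+\frac12\le C\varepsilon$.
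\end{remark}

\section{Reduced system}\label{S3}

We first check that solutions with vacuum are covered. The change of variables is that of Wagner \cite{W}.

\begin{lemma}\label{L:euler}
Let $\gamma>1$, and let $\rho\ge0$ and $\mathsf u$ be bounded functions that solve
\[
\rho_t+(\rho\mathsf u)_y=0,\qquad(\rho\mathsf u)_t+(\rho\mathsf u^2+\rho^\gamma)_y=-\rho\mathsf u
\]
weakly and satisfy the local energy inequality, with initial data at $t=T$. Suppose that both half-lines carry infinite mass. Define the Lipschitz function $\mathsf x$ by $\mathsf x_y=\rho$, $\mathsf x_t=-\rho\mathsf u$. Then the generalized inverse $X(\cdot,t)$ of $\mathsf x(\cdot,t)$ is an admissible solution for $P=v^{-\gamma}$.
\end{lemma}

\begin{proof}
The map $\mathsf x(\cdot,t)$ pushes $\rho\,dy$ to $dx$ and $dy$ to $X_x$, and it sends $\{\rho=0\}$ to a null set. Thus $v=1/\rho(X,t)$, and $v^s$ is the image of $1_{\{\rho=0\}}dy$. The bound $|\mathsf x_t|\le C\mathsf x_y$ makes $X$ Lipschitz in $t$.

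For $\varphi\in C_c^\infty$, the function $\hat\varphi=\varphi(\mathsf x(y,t),t)$ is Lipschitz with compact support. It satisfies $\hat\varphi_t+\mathsf u\hat\varphi_y=\varphi_t$ and $\hat\varphi_y=\rho\varphi_x$. Testing the mass equation with $y\hat\varphi$ gives $X_t=\mathsf u(X,t)$. Testing the momentum equation and the energy inequality with $\hat\varphi$ gives \eqref{mom} and \eqref{en}. Testing the momentum equation with $y\hat\varphi$ gives \eqref{vir}, because $\int\rho^\gamma\hat\varphi\,dy=\int vP(v)\varphi\,dx$.
\end{proof}

From now on $X$ is admissible and satisfies \eqref{H0}. By Lemma \ref{L:res},
\begin{equation}\label{red}
V_{tt}+V_t-(aV_x)_x=g_x,\qquad g=P(\bar v)-P(v)-a(X_x-\bar v)-t^{-2}R_0 .
\end{equation}
Taylor's formula and the boundedness of $P$ on $[\underline v,\infty)$ give
\begin{equation}\label{g}
|g|\le C[V_x]+Cd\,t^{-2}e^{-c_0\xi^2}.
\end{equation}
For a function $Z$ we put $\cE_Z=\int(Z_t^2+[Z_x])$ and $\cF_Z=\|Z\|^2+\cE_Z$, and we omit the subscript when $Z=V$. These quantities are evaluated only at $t=T$ and at Lebesgue points of $t\mapsto(v,u)\in L^1_{\rm loc}$. The relations \eqref{mom}--\eqref{vir} can be integrated between any two such times.

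Let $\tilde X$ be a $C^2$ comparison function on $\R\times[t_0,t_1]$. Assume that $\tilde v=\tilde X_x$ stays in a compact subset of $(0,\infty)$ and that $\tilde u=\tilde X_t$ and $\tilde v_t$ are bounded. Put
\begin{gather*}
Z=X-\tilde X,\qquad F=\tilde u_t+\tilde u+P(\tilde v)_x,\qquad\Pi=P(v)-P(\tilde v),\\
\eta=\tfrac12Z_t^2+W(v)-W(\tilde v)+P(\tilde v)Z_x,\qquad\zeta=\tfrac12Z^2+ZZ_t+2\eta .
\end{gather*}
Since $P$ is positive and strictly decreasing and $v\ge\underline v$, we have, as measures,
\begin{equation}\label{equiv}
\eta\asymp Z_t^2+[Z_x],\qquad\zeta\asymp Z^2+\eta,\qquad\Pi^2+|\Pi-P'(\tilde v)Z_x|\le C\eta .
\end{equation}

\begin{lemma}\label{L:rel}
We have
\begin{align}
\eta_t+(Z_t\Pi)_x+Z_t^2&\le C_1|\tilde v_t|\eta-FZ_t,\label{r1}\\
\zeta_t+((Z+2Z_t)\Pi)_x+\eta&\le C_1|\tilde v_t|\eta-F(Z+2Z_t).\label{r2}
\end{align}
If $\cF_Z(t_0)<\infty$, then
\begin{align}
\cE_Z(t_1)&\le C\cE_Z(t_0)+C\int_{t_0}^{t_1}\|F\|^2dt,\label{r3}\\
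\cF_Z(t_1)+(t_1-t_0)\cE_Z(t_1)&\le C\cF_Z(t_0)+C(t_1-t_0)\int_{t_0}^{t_1}\|F\|^2dt.\label{r4}
\end{align}
Here $C_1$ depends only on $P$, $\underline v$ and the range of $\tilde v$, and $C$ depends also on a bound for $\int_{t_0}^{t_1}\|\tilde v_t\|_{L^\infty}dt$.
\end{lemma}

\begin{proof}
Subtract $\tilde u$ times \eqref{mom} from \eqref{en} and use $\partial_tZ_x=\partial_xZ_t$. The result is
\[
\eta_t+(Z_t\Pi)_x+Z_t^2\le-\tilde v_t\big(\Pi-P'(\tilde v)Z_x\big)-FZ_t,
\]
which gives \eqref{r1}. Next, subtracting $\tilde X$ times \eqref{mom} from \eqref{vir} gives the first identity below. The second is the product rule.
\begin{align*}
(Zu)_t+Zu+(ZP(v))_x&=uZ_t+(v-\tilde v)P(v),\\
(Z\tilde u)_t+Z\tilde u+(ZP(\tilde v))_x&=\tilde uZ_t+P(\tilde v)Z_x+FZ .
\end{align*}
Their difference is
\[
(\tfrac12Z^2+ZZ_t)_t+(Z\Pi)_x-(v-\tilde v)\Pi+P(\tilde v)v^s=Z_t^2-FZ .
\]
By the convexity of $W$, $-(v-\tilde v)\Pi+P(\tilde v)v^s\ge\eta-\frac12Z_t^2$. Adding twice \eqref{r1} and enlarging $C_1$ proves \eqref{r2}.

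If $\cF_Z(t_0)<\infty$, then $Z$ is bounded on $\R\times[t_0,t_1]$, so $\zeta$ has bounded mass on unit intervals. Both fluxes are bounded by $C\zeta$. Test \eqref{r2} with $\omega e^{-\varepsilon\langle x\rangle}$, where $\omega>0$ is a polynomial weight with $|\omega'|\le C\omega$, apply Gronwall's inequality and let $\varepsilon\to0$. This gives
\begin{equation}\label{loc}
\sup_{[t_0,t_1]}\int\omega\zeta\le Ce^{C(t_1-t_0)}\Big(\int\omega\zeta(t_0)+\int_{t_0}^{t_1}\!\!\int\omega F^2\Big).
\end{equation}
Taking $\omega=1$, we see that \eqref{r1} and \eqref{r2} may be integrated over $\R$. Gronwall's inequality then yields \eqref{r3} and
\[
\sup_{[t_0,t_1]}\cF_Z+\int_{t_0}^{t_1}\cE_Z\,dt\le C\cF_Z(t_0)+C\Big(\int_{t_0}^{t_1}\|F\|dt\Big)^2 .
\]
Averaging \eqref{r3} over its initial time gives \eqref{r4}.
\end{proof}

Since $|v_{*t}|\le Cd/t$, we can fix $T_0\ge1$ such that $v_*\ge\frac12\min v_\pm$ and $C_1|v_{*t}|\le\frac14$ for $t\ge T_0$. If $d$ is small we take $T_0=1$.

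For the lower bounds we need to follow the dependence on the data and on $T$. Let $w=1$ if $\lambda\le0$ and $w=1+x^2/T$ if $\lambda>0$. Put $\tau=t/T$ and
\begin{equation}\label{Lam}
\Lambda^2=\int w\big(V_0^2+TV_1^2+T[V_{0x}]\big)+T^{-\frac32}\Big(\int w^{\frac12}|U_0|\Big)^2+T^{-\frac52}d^2 .
\end{equation}
In Lemmas \ref{L:basic} and \ref{L:decay} the constants may depend on an upper bound for $\Lambda$, but not on $T$. We denote by $(D_p)$ the estimate
\[
\|V(t)\|^2+t\,\cE(t)\le C\Lambda^2\tau^{-2p},\qquad t\ge T .
\]

\begin{lemma}\label{L:basic}
{\rm(i)} $(D_0)$ holds, and $\int_T^\infty\cE\,dt\le C\Lambda^2$.

{\rm(ii)} If $0\le p\le\frac54$ and $\cF\le C\Lambda^2\tau^{-2p}$, then $(D_p)$ holds.

{\rm(iii)} If $(D_{3/4})$ holds, then $\int_T^\infty\!\int w[V_x]\,dt\le C\Lambda^2$.
\end{lemma}

\begin{proof}
If $T<T_0$, apply \eqref{loc} on $[T,2T_0]$ with $\tilde X=\bar X$ and $\omega=w$. The functions $F=\bar X_{tt}$ and $X_*-\bar X$, and their derivatives, are $O(de^{-c_0\xi^2})$. So $\int w(V^2+V_t^2+[V_x])\le C\Lambda^2$ on this interval. After restarting, we may assume $T\ge T_0$.

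Take $\tilde X=X_*$. By \eqref{r2},
\[
\frac d{dt}\int\zeta+\frac12\int\eta\le C\|F_*\|\Big(\int\zeta\Big)^{\frac12},\qquad\|F_*\|\le Cd\,t^{-\frac94}.
\]
Hence $\cF+\int_T^\infty\cE\,dt\le C\Lambda^2$. For $t\le4T$, \eqref{r3} gives $t\cE\le C\Lambda^2$. For $t\ge4T$, \eqref{r4} with $t_0\in[\frac t4,\frac t2]$ gives $t\cE(t)\le C\cF(t_0)+C\Lambda^2\tau^{-5/2}$. This proves (ii), and with it (i).

For (iii), note that $|w'|\le2T^{-1/2}w^{1/2}$, so that $|w'(V+2V_t)\Pi|\le\frac14w\eta+CT^{-1}\zeta$. Multiplying \eqref{r2} by $w$, which is allowed by \eqref{loc}, we find
\[
\frac d{dt}\int w\zeta+\frac12\int w\eta\le CT^{-1}\cF+C\|wF_*\|\cF^{\frac12}\le C\Lambda^2T^{-1}\tau^{-\frac32}.
\]
Integration in time proves (iii).
\end{proof}

For classical solutions, \eqref{red} takes the form
\begin{equation}\label{cl}
V_{tt}+V_t-AV_{xx}=\big(A-c(v_*)^2\big)v_{*x}-F_*,\qquad A=c(v_*+V_x)^2 .
\end{equation}
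We need Nishihara's estimates \cite{N} for waves of any strength, uniformly in the starting time. Put $N_m(t)=\|V(t)\|_{H^m}+\|V_t(t)\|_{H^{m-1}}$. Hypothesis \eqref{H0} is not needed in the next lemma.

\begin{lemma}\label{L:cl}
For $m\ge3$ there is $\varepsilon_m>0$ with the following property. If $t_0\ge T_0$ and the data at $t_0$ satisfy $\varepsilon:=N_m(t_0)+d\,t_0^{-5/4}\le\varepsilon_m$, then \eqref{cl} has a solution with $(V,V_t)\in C([t_0,\infty);H^m\times H^{m-1})$. It is unique among admissible solutions, and
\begin{equation}\label{clb}
\|\partial_x^k\partial_t^lV(t)\|\le C\varepsilon(1+t-t_0)^{-\frac k2-l},\qquad k+l\le m,\quad l\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{r4} with $F=0$. By the local existence theory \cite{K}, it suffices to prove an a priori estimate. Let $\sigma=1+t-t_0\le t$. We use multi-indices $i=(k,l)$ with $l\le1$ and $k+l\le m-1$, and write
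\[
\partial^i=\partial_x^k\partial_t^l,\qquad|i|=k+2l,\qquad E_i=\|\partial^iV_t\|^2+\|\partial^iV_x\|^2 .
\]
Assume that all $\sigma^{|i|+1}E_i$ are bounded by a fixed small constant, which ensures $v_*+V_x\ge\frac14\min v_\pm$. We show by induction on $|i|$ that
\begin{equation}\label{ind}
\sigma^{|i|}\|\partial^iV\|^2+\sigma^{|i|+1}E_i+\int_{t_0}^t\big(\sigma^{|i|}E_i+\sigma^{|i|+1}\|\partial^iV_t\|^2\big)\le C\varepsilon^2 .
\end{equation}
For small $\varepsilon_m$ this improves the assumption, and it implies \eqref{clb}. For $i=0$ it follows by integrating \eqref{r2}, and then $\sigma$ times \eqref{r1}, with $\tilde X=X_*$.

Let $p=|i|\ge1$ and $Y=\partial^iV$. By \eqref{cl}, $Y_{tt}+Y_t-(AY_x)_x+\partial^iF_*$ is a sum of products of a bounded function with derivatives of $v_*$ and $V_x$. In each product the multi-indices add up to $i+(1,0)$, and there is at least one factor $\partial^jV_x$. Every such factor has $j=i$ or $|j|<p$. Keep one with the largest number of derivatives. The others carry at most $\lfloor m/2\rfloor\le m-2$ derivatives. So they are bounded by $C\sigma^{-|j|/2}$, by the assumption and Sobolev's inequality. The same bound holds for $\partial^jv_*$. Consequently $|A_t|\le C/\sigma$ and
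\begin{gather*}
|Y_{tt}+Y_t-(AY_x)_x|\le C\sigma^{-\frac12}|Y_x|+\mathcal R,\\
\mathcal R=|\partial^iF_*|+C\sum_{|j|<p}\sigma^{\frac{|j|-p-1}2}|\partial^jV_x| .
\end{gather*}
Now $Y=\partial^jV_x$ with $|j|=p-1$, or $Y=V_t$ and $p=2$. The induction hypothesis and \eqref{res} therefore give
\[
\int_{t_0}^t\big(\sigma^{p-1}\|Y\|^2+\sigma^{p+1}\|\mathcal R\|^2\big)\le C\varepsilon^2 .
\]

Put $e_1=\frac12\int(Y_t^2+AY_x^2)$ and $e_2=\int(\frac12Y^2+YY_t)+4e_1\asymp\|Y\|^2+e_1$. By \eqref{cl}, $e_2(t_0)\le C\varepsilon^2$. The multipliers $Y_t$ and $Y$ give, with the usual mollification at top order,
\begin{align*}
e_1'+\tfrac12\|Y_t\|^2&\le C\sigma^{-1}e_1+C\|\mathcal R\|^2,\\
e_2'+e_1&\le C\sigma^{-1}(e_1+\|Y\|^2)+C\sigma\|\mathcal R\|^2 .
\end{align*}
Multiply the second inequality by $\sigma^p$. The term $C\sigma^{p-1}e_1$ is handled by Gronwall's inequality while $\sigma\le2C$, and it is absorbed afterwards. Thus $\sigma^pe_2+\int\sigma^pe_1\le C\varepsilon^2$. Multiplying the first inequality by $\sigma^{p+1}$ now gives \eqref{ind}.
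\end{proof}

\section{Green function method}\label{S4}

\subsection{Properties of the Green function}
We estimate the Green function of $\partial_t-\partial_xa\partial_x$ by duality. Given $t>0$ and $f\in C_c^\infty$ with $\|f\|=1$, let $\Psi$ solve
\begin{equation}\label{adj}
\Psi_s+\big(a(x/\sqrt s)\Psi_x\big)_x=0\quad(0<s<t),\qquad\Psi(\cdot,t)=f .
\end{equation}
Then $\Psi(s)$ belongs to every $H^k$, and $\|\Psi(s)\|\le1$. Put $\varrho=s+x^2$ and $\Omega=\{|x|\ge\sqrt t\}$.

\begin{lemma}\label{L:green}
For $t/2\le s<t$,
\begin{equation}\label{G1}
(t-s)^{\frac12}\|\Psi_x\|+(t-s)^{\frac34}\|\Psi_x\|_{L^\infty}+(t-s)\|\Psi_s\|\le C .
\end{equation}
For $0<s\le t/2$,
\begin{gather}
t^{\frac34}\|\Psi_x\|_{L^\infty(\Omega)}+t\|\Psi_s\|_{L^2(\Omega)}+t^2\|\Psi_{ss}\|_{L^2(\Omega)}\le C,\label{G2}\\
|\Psi_x|+\varrho^{\frac12}|\Psi_s|+\varrho^{\frac32}|\Psi_{ss}|\le Ct^{-\frac34}(\varrho/t)^\theta\qquad\text{outside }\Omega .\label{G3}
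\end{gather}
Moreover, let $\ell(f)=t^{-1/4}\int f(x)\Upsilon'(x/\sqrt t)\,dx$. As $t\to\infty$, uniformly in $f$,
\begin{equation}\label{G4}
t^{\frac34+\theta}\Psi_x+\ell(f)B_*\to0\qquad\text{in }C^\infty_{\rm loc}(\R\times(0,\infty)).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{adj} is invariant under parabolic scaling, so we first take $t=1$. By \eqref{gauss}, $|\partial_x^k\partial_s^la|\le C\varrho^{-k/2-l}$. Let $r\le\frac14\varrho^{1/2}$, and let $Y$ solve \eqref{adj} or the differentiated equation $Y_s+(aY)_{xx}=0$ in the box $\mathcal Q=(x-r,x+r)\times[s,s+r^2]$. After rescaling $\mathcal Q$ to unit size, the coefficients have uniformly bounded derivatives. Interior parabolic regularity gives
\begin{equation}\label{int}
|\partial_x^k\partial_s^lY(x,s)|\le Cr^{-k-2l-\frac32}\|Y\|_{L^2(\mathcal Q)} .
\end{equation}
We have $\|\Psi\|_{L^2(\mathcal Q)}\le r$ and $\int\|\Psi\|^2_{L^2(\mathcal Q)}dx\le2r^3$. The choices $r=\frac14\sqrt{1-s}$ and $r=\frac14$ prove \eqref{G1} and \eqref{G2}.

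By Lemma \ref{L:id}, $\Psi_x$ and $B_*$ solve the same equation. Their quotient $z=\Psi_x/B_*$ satisfies
\[
z_s+az_{xx}+2B_*^{-1}(aB_*)_xz_x=0 .
\]
Consider the rectangle $|x|\le1$, $0<s\le\frac12$. By \eqref{G1} and \eqref{G2}, $|z|\le C$ on its sides $s=\frac12$ and $|x|=1$. The maximum principle, applied backward in $s$, gives $|\Psi_x|\le CB_*\le C\varrho^\theta$ in the rectangle. By \eqref{G1} and \eqref{G2} this bound extends to $|x|\le2$, $s\le\frac34$. Now use \eqref{int} with $Y=\Psi_x$ and $r=\frac14\varrho^{1/2}$. Since $\Psi_s=-(a\Psi_x)_x$, we obtain \eqref{G3}.

Finally, write $\bar c\,\Psi_x=H(x/\sqrt s,s)$. By \eqref{key}, $sH_s=\cL H$ in $L^2(\phi\,d\xi)$. The component of $H(\cdot,1)$ along $h$ is $\int f'\Upsilon=-\ell(f)$, and $H(\cdot,\frac12)$ is bounded by \eqref{G1}. Let $\theta'>\theta$ be the second eigenvalue of $\cL$. The spectral theorem gives
\[
\|H(\cdot,s)+\ell(f)s^\theta h\|_{L^2(\phi\,d\xi)}\le Cs^{\theta'},\qquad s\le\tfrac12 .
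\]
Undoing the scaling, we find that the function in \eqref{G4} is $O(t^{\theta-\theta'})$ in $L^2_{\rm loc}$. The estimate \eqref{int} completes the proof.
\end{proof}

\subsection{Decay rate}
Put $\alpha=\frac34+\lambda$, so that $\frac14<\alpha\le\frac54$.

\begin{lemma}\label{L:decay}
The estimate $(D_\alpha)$ holds. When $\lambda>0$, its constant may also depend on $\theta$ and $\lambda$.
\end{lemma}

\begin{proof}
The argument below applies first with $\min\{\theta,0\}$ in place of $\lambda$ and with $w=1$. When treating $\lambda>0$, we may therefore assume $(D_{3/4})$. By Lemma \ref{L:basic}(i) it suffices to consider $t\ge2T$.

Let $\Psi$ solve \eqref{adj} with terminal time $t+1$, and put $t_1=(t+1)/2$. Testing \eqref{red} with $\Psi$ gives
\[
\frac d{ds}\int(V+V_s)\Psi=\int(V_s\Psi_s-g\Psi_x).
\]
This is legitimate because $V,V_s\in L^\infty L^2$ and $g$ is a measure of bounded mass. On $[T,t_1]$ we integrate $V_s\Psi_s$ by parts in $s$. Using $V_0+V_1=U_{0x}$, we obtain
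\begin{equation}\label{duh}
\int V(t)f\,dx=-I_1-I_2-I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\int\big(U_0\Psi_x(T)+V_0\Psi_s(T)\big),\qquad
I_2=\int_T^{t_1}\!\!\int g\Psi_x,\qquad I_3=\int_T^{t_1}\!\!\int V\Psi_{ss},\\
I_4&=\int(V\Psi_s)(t_1)+\int_{t_1}^t\!\int(V_s\Psi_s-g\Psi_x)-\int(V_t\Psi)(t)+\int V(t)\big(f-\Psi(t)\big).
\end{align*}

\emph{The terms $I_1,I_2,I_3$.} For $T\le s\le t_1$ and any $\nu\le\theta$, \eqref{G2} and \eqref{G3} imply
\begin{equation}\label{P1}
|\Psi_x|\le Ct^{-\frac34-\nu}\max\{s^\nu,\varrho^\nu\}.
\end{equation}
Since $\lambda\le\min\{\theta,\frac12\}$, integration in $x$ also gives
\begin{equation}\label{P2}
\|w^{-\frac12}\Psi_s(T)\|\le Ct^{-\alpha}T^{\lambda-\frac14},\qquad
\|\Psi_{ss}(s)\|\le Ct^{-\alpha}s^{\lambda-\frac54}.
\end{equation}
We use $(D_0)$ if $\lambda\le0$ and $(D_{3/4})$ if $\lambda>0$. Then \eqref{P2} yields
\begin{equation}\label{B1}
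\int|V_0\Psi_s(T)|+|I_3|\le C\Lambda T^{\lambda-\frac14}t^{-\alpha}.
\end{equation}
With $\nu=\lambda$, the right side of \eqref{P1} is at most $Ct^{-\alpha}T^\lambda$ if $\lambda\le0$, and at most $Ct^{-\alpha}T^\lambda((s/T)^{1/2}+w^{1/2})$ if $\lambda>0$. By \eqref{Lam} and Lemma \ref{L:basic}, together with $(D_{3/4})$ in the second case,
\begin{equation}\label{B2}
\int|U_0\Psi_x(T)|\le C\Lambda\tau^{-\alpha},\qquad
\int_T^{t_1}\!\!\int|\Psi_x|\,[V_x]\le C\Lambda^2T^\lambda t^{-\alpha}.
\end{equation}
By \eqref{P1} with $\nu=\theta$, the Gaussian term in \eqref{g} contributes at most
\begin{equation}\label{B3}
Cd\,t^{-\frac34}\int_T^{t_1}(s/t)^\theta s^{-\frac32}ds\le Cd\,T^{\lambda-\frac12}t^{-\alpha}
\end{equation}
to $I_2$. Here we used that either $\lambda<\frac12$ or $\lambda=\frac12<\theta$. Altogether, $|I_1|+|I_2|+|I_3|\le C\Lambda\tau^{-\alpha}$.

\emph{The term $I_4$.} We have $f-\Psi(t)=-\partial_x\int_t^{t+1}a\Psi_x\,ds$. By \eqref{split} and \eqref{G1}, the last two terms of $I_4$ are bounded by $C(\cE(t)^{1/2}+\cE(t))$. The first two are bounded by
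\[
Ct^{-1}\|V(t_1)\|+C\int_{t_1}^t\Big(\frac{\cE(s)^{1/2}}{t+1-s}+\frac{\cE(s)+d\,s^{-3/2}}{(t+1-s)^{3/4}}\Big)ds .
\]
Hence $(D_p)$ implies
\begin{equation}\label{B4}
|I_4|\le C\Lambda\tau^{-p}t^{-\frac12}\log(2+t)+Cd\,t^{-\frac54}\le C\Lambda\big(\tau^{-p-\frac14}+\tau^{-\frac54}\big).
\end{equation}

\emph{Conclusion.} Take the supremum over $f$ in \eqref{duh}. We see that $(D_p)$ implies $\cF\le C\Lambda^2\tau^{-2p'}$ with $p'=\min\{\alpha,p+\frac14\}$. By Lemma \ref{L:basic}(ii) it implies $(D_{p'})$. Starting from $(D_0)$, we reach $(D_\alpha)$ in at most five steps.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
\emph{Parts {\rm(i)} and {\rm(ii)}.} Lemma \ref{L:decay} bounds the first two terms in (i). On bounded time intervals the remaining assertions follow from it and Chebyshev's inequality. So let $t$ be large, and fix an integer $n\ge1$. Choose Lebesgue times $\frac t2\le s_0<\dots<s_n=t$ with gaps at least $t/(4n)$. Let $J$ be convolution with a fixed smooth, compactly supported probability density.

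Put $V^0=0$ and $Z^j=V-V^j$. Define $V^{j+1}$ inductively as the solution of \eqref{cl} with data
\[
(V^{j+1},V^{j+1}_t)=(V^j+JZ^j,\;V^j_t+JZ^j_t)\qquad\text{at time }s_j .
\]
By induction, Lemmas \ref{L:decay} and \ref{L:cl} show that these data have norm at most $C_nt^{-\alpha}$ in $H^3\times H^2$. So $V^{j+1}$ exists, and \eqref{clb} holds with $m=3$ and $\varepsilon\le C_nt^{-\alpha}$. In particular, $\tilde X=X_*+V^{j+1}$ has $F=0$ and $\int_{s_j}^t\|\tilde v_t\|_{L^\infty}\le C_n$.

At time $s_j$ we have $(Z^{j+1},Z^{j+1}_t)=(1-J)(Z^j,Z^j_t)$. Moreover, $(1-J)Z$ is the convolution of $Z_x$ with a bounded, compactly supported function. By \eqref{split} it follows that $\cF_{Z^{j+1}}(s_j)\le C\cE_{Z^j}(s_j)$, provided that $\cE_{Z^j}(s_j)\le1$. Then \eqref{r4} gives
\[
\cE_{Z^{j+1}}(s_{j+1})\le C_nt^{-1}\cE_{Z^j}(s_j).
\]
For large $t$ the proviso holds at each step, and $\cE_{Z^n}(t)\le C_nt^{-2\alpha-1-n}$. On the other hand, \eqref{clb} and Sobolev's inequality give
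\[
\|V_t^n(t)\|\le C_nt^{-\alpha-1},\quad
\|V^n_x(t)\|_{L^\infty}\le C_nt^{-\alpha-\frac34},\quad
\|V^n_t(t)\|_{L^\infty}\le C_nt^{-\alpha-\frac54}.
\]
Taking $n=1$ completes the proof of (i).

For (ii), take $n\ge N+6$, and let $\Sigma_t$ be the set where $|v-v_*-V_x^n|+|Z^n_t|>t^{-3}$. Then $|\Sigma_t|+v^s(\R)\le Ct^6\cE_{Z^n}(t)\le C_Nt^{-N}$, and the stated bounds hold outside $\Sigma_t$. Every point lies within distance $C_Nt^{-N}$ of the complement of $\Sigma_t$. Choosing $N$ large gives the assertion on Lipschitz solutions.

\emph{Part {\rm(iii)}.} Boundedness in $H^{m+1}\times H^m$ implies $N_m\to0$, by (i) and interpolation. Choose $t_0\ge\max\{T,T_0\}$ such that $\varepsilon=N_m(t_0)+d\,t_0^{-5/4}$ is much smaller than $\varepsilon_m$. By Lemma \ref{L:cl}, $N_m\le C\varepsilon$ from then on, so that lemma applies from every later time. Applying it from $t/2\ge t_0$, we find
\[
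N_m(t)\le C\|V(t)\|+Ct^{-\frac12}\big(N_m(t/2)+d\,t^{-\frac54}\big).
\]
Three iterations and Lemma \ref{L:decay} give $N_m(t)\le C(\Lambda+\varepsilon)t^{-\alpha}$, where $C$ may now depend on $t_0$. One more application of \eqref{clb} from $t/2$ proves \eqref{smooth}.

If $T=1$ and $\epsilon_1$ is small, Lemma \ref{L:cl} provides the solution, and we may take $t_0=T_0=1$. For $\lambda=\min\{\theta,0\}$ all constants are uniform and $\Lambda+\varepsilon\le C\epsilon_1$. This proves the last assertion.
\end{proof}

\subsection{Optimality}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
(i) Let $\lambda=\theta<\frac12$. Multiply \eqref{duh} by $(t+1)^\alpha$ and let $t\to\infty$. By \eqref{B4} with $p=\alpha$, $t^\alpha I_4\to0$. By \eqref{G2}, the contributions of $\Omega$ to $t^\alpha\int V_0\Psi_s(T)$ and $t^\alpha I_3$ are $O(t^{-1/4})$ and $O(t^{\alpha-2}\int_T^ts^{-\alpha}ds)$. Both tend to zero.

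In the remaining integrals, \eqref{P1} and \eqref{G3} give majorants that do not depend on $t$ or $f$. They are integrable by the computations \eqref{B1}--\eqref{B3}. Recall that $\Psi_s=-(a\Psi_x)_x$. By \eqref{G4} and dominated convergence,
\[
\sup_{f}\Big|(t+1)^\alpha\int V(t)f-\kappa\,\ell(f)\Big|\to0,
\]
where $\ell$ is taken at time $t+1$ and
\begin{equation}\label{kappa}
\kappa=\int\big(U_0B_*-V_0(aB_*)_x\big)\Big|_{s=T}+\int_T^\infty\!\!\int\big(gB_*-V(aB_*)_{xs}\big).
\end{equation}
This proves \eqref{profile}. By \eqref{int}, $B_*$ and its derivatives obey the same majorants. Hence \eqref{B1}--\eqref{B3} also give
\begin{equation}\label{kb}
\Big|\kappa-\int U_0B_*(T)\Big|\le C\big(\Lambda T^{\theta-\frac14}+\Lambda^2T^\theta+d\,T^{\theta-\frac12}\big).
\end{equation}

Suppose $\kappa\ne0$. The lower bound for $\|V\|$ is immediate from \eqref{profile}. Pairing \eqref{profile} with $\Upsilon'(\xi)$ gives
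\[
\big(|\kappa|\|\Upsilon'\|^2+o(1)\big)t^{-\frac12-\theta}=t^{\frac12}\Big|\int\Upsilon(\xi)V_x\Big|\le Ct\|v-v_*\|_{L^\infty}+Ct^{\frac12}v^s(\R).
\]
By Theorem \ref{T1}(ii) the last term is negligible, which proves the second lower bound.

To realize $\kappa\ne0$, fix $0\le\varphi\in C_c^\infty$ with $\varphi\not\equiv0$. Take $\beta=0$, $U_0=\varphi(x/\sqrt T)$, $V_0=U_{0x}$ and $V_1=0$. Then $\Lambda+N_3(T)\le CT^{-1/4}$, so for large $T$ Lemma \ref{L:cl} gives a global classical solution. By \eqref{kb},
\[
\kappa=T^{\theta+\frac12}\int\varphi h/\bar c\,d\xi+O(T^{\theta-\frac12})>0
\]
for large $T$.

(ii) By \eqref{red} and Lemma \ref{L:res}, for large $t$ we have
\[
g=\big(Q-P(v_*)\big)+\big(P(v_*)-P(v)-aV_x\big).
\]
The second term has mass at most $C\cE+Ct^{-3/4}\cE^{1/2}$. This is $o(t^{-3/2})$, because $\alpha>\frac14$. The first term equals $-t^{-2}R_1(\xi)+O(t^{-3}e^{-c_0\xi^2})$, where $R_1=R_0+\frac12P''(\bar v)G'^2$.

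Suppose that $\|V\|=o(t^{-5/4})$. Then $V^L=L^{3/2}V(\sqrt Lx,Lt)$ tends to zero in $L^2_{\rm loc}(\R\times(0,\infty))$ as $L\to\infty$. On the other hand, by \eqref{red},
\[
L^{-1}V^L_{tt}+V^L_t-(aV^L_x)_x\to-(t^{-2}R_1)_x
\]
in distributions. So $R_1$ is constant, and therefore zero. But if $\delta+|\beta|>0$, then $G\ne0$ for large $\xi$ and $G'\sim-\xi G/(2a)$. Hence $R_1\sim-\xi^3G/(8a)$ as $\xi\to\infty$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
Theorem \ref{T3} shows that (a) implies (b). Theorem \ref{T1}(iii), with $m=5$ and $U_0=\tilde V_0+\tilde V_1$, shows that (b) implies (c). It remains to prove the last assertion, which shows that (c) implies (a).

Suppose that $(1/c)''(v_-)<0$. Take $T=1$, $\beta=0$, $v_+=v_-+\varepsilon^2$, $\tilde V_0=U_0=\varepsilon\varphi$ and $\tilde V_1=0$, with $\varphi$ as above. Then $\epsilon_*+\Lambda\le C\varepsilon$. For small $\varepsilon$ the smooth solution is global, and $\theta<0$ by Theorem \ref{T3}. All constants below are independent of $\varepsilon$.

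We estimate the terms of \eqref{kappa}. By \eqref{hb}, $\int U_0B_*(1)\ge c_0\varepsilon$. Since $B_*\le C$ for $s\ge1$, \eqref{g} and Lemma \ref{L:basic}(i) give
\[
\int_1^\infty\!\!\int|g|B_*\le C(\Lambda^2+\delta)\le C\varepsilon^2 .
\]
By \eqref{gauss} and \eqref{hb}, the function $(aB_*)_x=s^{\theta-1/2}(\bar ch)'$ has $L^2$ norm at most $C\delta s^{\theta-1/4}$. After an integration by parts in $s$, the two remaining terms of \eqref{kappa} add up to $\int_1^\infty\!\int V_s(aB_*)_x$. By Lemma \ref{L:decay} this is bounded in absolute value by
\[
C\delta\Lambda\int_1^\infty s^{-\frac54-\theta}s^{\theta-\frac14}ds\le C\varepsilon^3 .
\]
Thus $\kappa\ge c_0\varepsilon-C\varepsilon^2>0$ for small $\varepsilon$. Since $\theta<0$, Theorem \ref{T2}(i) shows that $t^{3/4}\|V\|$ and $t^{3/2}\|v-v_*\|_{L^\infty}$ tend to infinity.
\end{proof}

\end{document}
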